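# A short proof of the Ron–Schoepflin bounds for randomized obviously strategy-proof auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ron and Schoepflin proved constant upper and lower bounds on the welfare approximation of randomized obviously strategy-proof auctions for additive, unit-demand and single-minded multi-unit bidders. We give a short, self-contained proof of all six bounds and strengthen five of them. The upper bounds use one mechanism template, analysed by a bijection and by Markov's inequality. The lower bounds reduce to checking that two graphs on five vertices are connected.

## 1. Introduction

Obvious strategy-proofness (OSP) was introduced by Li [6]. Consider auctions with $n$ bidders and $m$ items that are individually rational and never pay a bidder. Ron [8] showed that deterministic OSP auctions of this kind cannot approximate welfare better than $\min\{m,n\}$ for additive bidders, unit-demand bidders, or single-minded multi-unit bidders with private demands.

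The main theorem of Ron and Schoepflin [9, §1.1] says that with randomization the best ratio in each setting is bounded by a constant and bounded away from 1. To my knowledge, their bounds and proofs are the best known. The recent truthful mechanism of Rubinstein and Singla [10] covers the wider class of XOS bidders, but its ratio is $O(\log\log m)$.

| Bidders | Upper bound in [9] | **Upper bound here** | Lower bound in [9] | **Lower bound here** |
|---|---|---|---|---|
| unit-demand | $e$ | $e$ | $8/7$ | $6/5$ |
| additive | $4$ | $e$ | $8/7$ | $6/5$ |
| single-minded multi-unit | $400$ | $8+e<11$ | $6/5$ | $4/3$ |

Call a deterministic mechanism *admissible* if it is OSP, individually rational, and has nonnegative payments. Call a randomized mechanism admissible if it is a distribution over admissible deterministic ones.

**Theorem.**

1. For all $n,m\ge1$, there are admissible randomized mechanisms with ratio $e$ for unit-demand bidders, ratio $e$ for additive bidders, and ratio $8+e$ for multi-unit auctions with arbitrary monotone valuations.
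2. For all $n,m\ge2$, no admissible randomized mechanism has ratio below $6/5$ for unit-demand bidders or for additive bidders, or below $4/3$ for single-minded multi-unit bidders.

The multi-unit upper bound also covers the separate 400-approximation in [9] for decreasing marginal values. The bound $4/3$ is tight for $n=m=2$ by [9, Appendix B.1], closing a gap left open there.

The lower bounds use only integer values. If values are capped at $B$, they hold up to an error that vanishes as $B\to\infty$, as in [9].

### What is new and what is borrowed

**Unit-demand and additive upper bounds.** For unit-demand bidders, [9] cites a theorem of Reiffenhäuser [7]. She shows, by induction on the multiplicities of the mechanism's states, that the arrived bidders and the unsold items are independent given their numbers. She then derives the ratio from this. We keep her mechanism and her dummy bidders, but replace the analysis by a bijection resembling the Lehmer code of a permutation. It gives independence and all the needed probabilities at once. The additive bound becomes a corollary, amounting to the classical secretary rule [3] applied to each item.

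**Multi-unit upper bound.** The proof in [9] uses a sampling lemma from [1] and a case analysis involving critical, blocked and small bidders. We reuse the template of the unit-demand mechanism and need neither. The analysis by tentative allocations and Markov's inequality follows Kesselheim, Radke, Tönnis and Vöcking [4, 5]. We make it truthful by offering each bidder either a fixed half of the supply or nothing.

**Lower bounds.** Examining the first node where plays diverge is Ron's idea [8], and our profiles are adapted from [9]. The unit-demand proof in [9] uses seven weighted profiles, further auxiliary profiles, weak monotonicity, a six-part payment lemma and six claims. It is then adapted to additive bidders. We treat both classes together with five profiles and four comparisons, and never evaluate the mechanism on another profile.

No cited result is used in the proofs.

## 2. Model

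Valuations are monotone and vanish on the empty bundle. Utility is value minus payment.

- An *additive* bidder values a bundle at the sum of her values for its items.
- A *unit-demand* bidder values a bundle at the maximum of those values.
- In a *multi-unit* auction the items are identical. The *single-minded* valuation $[x,d]$ is $x$ on bundles of at least $d$ units and $0$ otherwise. Both $x$ and $d$ are private.

A deterministic mechanism consists of a protocol tree and a strategy for each bidder. At each internal node one bidder sends a message, which her strategy prescribes as a function of the node and her valuation. Each leaf specifies bundles and payments. Items may remain unallocated.

The mechanism is *OSP* if the following holds for every bidder, every valuation of hers, and every node $u$ where she speaks:

> Every play through $u$ in which she follows her strategy gives her at least as much utility as every play through $u$ in which she sends a different message at $u$.

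It is *individually rational* if all utilities are nonnegative when the strategies are followed. A randomized mechanism has *ratio* $\alpha$ if its expected welfare is at least $\mathrm{OPT}/\alpha$ on every valuation profile, where $\mathrm{OPT}$ is the maximum welfare.

## 3. Upper bounds

### 3.1 The template

Add simulated dummy bidders with zero valuations until there are $N$ bidders. Anything sold to a dummy is discarded. Draw a uniformly random order $i_1,\dots,i_N$, and put $S_t=\{i_1,\dots,i_t\}$.

At turn $t$, the earlier turns determine a finite nonempty set $\Omega_t$ of hypothetical allocations of unsold items to $S_t$. Bidder $i_t$ reports her valuation, and the mechanism picks $\omega\in\Omega_t$ of maximum reported welfare. **Only $i_t$ receives her bundle in $\omega$.** She pays the usual VCG price [2, 11]
$$\max_{\omega'\in\Omega_t}w(\omega')-w(\omega),$$
where $w$ denotes the reported welfare of $S_{t-1}$. Her bundle and payment are final. To sell nothing at a turn, let $\Omega_t$ contain only the empty allocation.

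**Lemma 1.** Every mechanism of this form is admissible.

*Proof.* Fix the order. Payments are nonnegative. Bidder $i_t$ speaks once, and whatever happens later her utility is
$$v_{i_t}(\omega)+w(\omega)-\max_{\Omega_t} w.$$
A truthful report makes the mechanism maximize this expression over $\Omega_t$, so the mechanism is OSP. The maximum is nonnegative, as we see by taking $\omega$ to maximize $w$. ∎

From now on reports are truthful. Ties are broken by a fixed rule that may use the bidders' names but not their arrival order.

### 3.2 Unit-demand bidders

Let $k=\max\{m,n\}$ and $N=\lceil ek\rceil$. Take boxes $1,\dots,N$. Put item $j$ in box $j$ for $j\le m$, and leave the other boxes empty.

**Mechanism.** At each turn $t$, compute a maximum-value perfect matching between $S_t$ and boxes $1,\dots,t$, valuing each box by its current content. Let $c_t$ be the box matched to $i_t$. If $t\le k$, sell nothing. If $t>k$, bidder $i_t$ buys the content of box $c_t$, which then stays empty.

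This fits the template: for $t>k$, the set $\Omega_t$ consists of the allocations given by the perfect matchings.

**Lemma 2.** For every $t$, the random variables $S_t,c_1,\dots,c_t$ are independent, and each $c_\tau$ is uniform on $\{1,\dots,\tau\}$.

*Proof.* Condition on $S_t=S$. Each of the $t!$ equally likely orders of $S$ produces a code
$$(c_1,\dots,c_t)\in\{1\}\times\{1,2\}\times\dots\times\{1,\dots,t\}.$$
The code determines the order. Indeed, $c_1,\dots,c_{t-1}$ determine the contents of the boxes at turn $t$. Together with $S$, these contents determine the matching at that turn. Then $c_t$ identifies $i_t$, and we repeat with $S\setminus\{i_t\}$.

There are exactly $t!$ possible codes, so the map from orders to codes is a bijection. Thus the code is uniform on the product set, whatever $S$ is. ∎

Fix $t>k$, and let $A_t$ be the set of items unsold at the start of turn $t$. It is a function of $c_1,\dots,c_{t-1}$, so $S_t$, $A_t$ and $c_t$ are independent.

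The matching at turn $t$ is determined by $(S_t,A_t)$. Since $t>m$, its value is $\mathrm{OPT}(S_t,A_t)$, the optimal welfare of these bidders from these items. The box $c_t$ selects one of its $t$ edges uniformly. Hence $i_t$ receives expected value $\mathbb E[\mathrm{OPT}(S_t,A_t)]/t$.

Fix an optimal matching of the whole instance. Each of its edges $(i,j)$ has $i\in S_t$ and $j\in A_t$ with probability
$$\frac tN\prod_{\tau=k+1}^{t-1}\Bigl(1-\frac1\tau\Bigr)=\frac tN\cdot\frac{k}{t-1}.$$
So turn $t$ contributes at least $\frac{k}{N(t-1)}\mathrm{OPT}$ to the expected welfare. Finally, $\lfloor x\rfloor\le\min\{x,ek\}$ for $x<N$, which gives
$$\frac kN\sum_{t=k+1}^{N}\frac1{t-1}
=\frac kN\int_k^N\frac{dx}{\lfloor x\rfloor}
\ge\frac kN\Bigl(\int_k^{ek}\frac{dx}x+\frac{N-ek}{ek}\Bigr)=\frac1e .$$
This proves ratio $e$. ∎

### 3.3 Additive bidders

Run the one-item case of §3.2 for every item, using one common order and one report per bidder. A bidder's utility is the sum of her utilities in these auctions. Each summand is final after her turn, and truth-telling makes each one maximal and nonnegative. So the mechanism is admissible. Its expected welfare is at least $\sum_j\max_i v_i(\{j\})/e=\mathrm{OPT}/e$. ∎

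### 3.4 Multi-unit auctions

Let $s=\lceil m/2\rceil$. Write $H$ for the optimal welfare using at most $s$ units, and $V=\max_i v_i(m)$. Then
$$\mathrm{OPT}\le 2H+V. \tag{1}$$
To see this, lay out the bundles of an optimal allocation as consecutive intervals of $\{1,\dots,m\}$. The bundle containing unit $s$, if any, is worth at most $V$. The bundles on either side of unit $s$ use at most $s$ units, so each side is worth at most $H$.

Selling all units as one item by §3.2 gives expected welfare at least $V/e$. We now obtain $H/4$.

**Mechanism.** Use the template with $N=2n$. If $t>n$ and at least $s$ units are unsold, let $\Omega_t$ consist of all allocations of at most $s$ units to $S_t$. Otherwise sell nothing.

For every $t>n$, consider the tie-broken optimal allocation of at most $s$ units to $S_t$, whether or not that many units remain. It depends only on $S_t$. Let $X_t$ be the number of units it gives to $i_t$, and let $Y_t$ be her value for them.

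Each bidder lies in $S_t$ with probability $t/N$, so this allocation has expected welfare at least $tH/N$. Given $S_t$, the bidder $i_t$ is uniform in $S_t$. Therefore
$$\mathbb E[Y_t]\ge H/N.$$

Now condition on $(S_t,i_t)$, which fixes $Y_t$. The earlier bidders are still in uniformly random order. So for $n<\tau<t$, the bidder $i_\tau$ is still uniform in $S_\tau$ given $S_\tau$, and
$$\mathbb E[X_\tau\mid S_t,i_t]\le s/\tau\le s/n.$$

Bidder $i_t$ receives value $Y_t$ unless at least $m-s+1\ge s$ units have already been sold. That event requires $\sum_{n<\tau<t}X_\tau\ge s$. By Markov's inequality, its conditional probability is at most $(t-n-1)/n$. The expected welfare is therefore at least
$$\frac H{2n}\sum_{j=0}^{n-1}\Bigl(1-\frac jn\Bigr)=\frac H{2n}\cdot\frac{n+1}2\ge\frac H4 .$$

Run this mechanism with probability $8/(8+e)$, and otherwise sell all units as one item. By (1), the expected welfare is at least
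$$\frac{2H+V}{8+e}\ge\frac{\mathrm{OPT}}{8+e}.$$
This completes part 1 of the theorem. ∎

## 4. Lower bounds

In all profiles below, bidders $3,\dots,n$ have zero valuations. Fix an admissible deterministic mechanism. Let $\rho(P)\le 1$ be the fraction of the optimal welfare that it achieves on profile $P$.

For a given bidder, write $P\to Q$ if, with her valuation in $P$, she strictly prefers her bundle and payment at $Q$ to those at $P$. Her *envy graph* on a set of profiles has these arrows as undirected edges.

**Lemma 3.** If the envy graphs of bidders 1 and 2 on a set of profiles are both connected, then all these profiles reach the same leaf.

*Proof.* Suppose all the profiles reach a node $u$. If the speaker is not bidder 1 or 2, she has the same valuation in all of them and so sends the same message. If she is bidder 1 or 2 and $P\to Q$, then she sends the same message at $u$ in $P$ and $Q$, since otherwise these two plays violate the definition of OSP. By connectivity, she sends the same message in all the profiles. Now induct from the root. ∎

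Below, a bidder who receives nothing she values has utility at most 0, because payments are nonnegative. Upper bounds on payments come from individual rationality.

### 4.1 Additive and unit-demand bidders

Only two items, $a$ and $b$, have positive values. Write $(x,y)$ for the valuation with value $x$ for $a$ and $y$ for $b$. The argument is the same whether this valuation is read as additive or as unit-demand. Let $K\ge3$ be an integer.

| Profile | Bidder 1 | Bidder 2 | The mechanism *succeeds* if |
|---|---|---|---|
| $P_0$ | $(1,0)$ | $(0,1)$ | 1 gets $a$ and 2 gets $b$ |
| $P_1$ | $(K,0)$ | $(K^2,0)$ | 2 gets $a$ |
| $P_2$ | $(0,K^2)$ | $(0,K)$ | 1 gets $b$ |
| $P_3$ | $(2,K^3)$ | $(0,K^4)$ | 2 gets $b$ |
| $P_4$ | $(K^4,0)$ | $(K^3,2)$ | 1 gets $a$ |

**Claim.** The mechanism fails on at least one of these profiles.

*Proof.* Suppose it succeeds on all five, and consider bidder 1.

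- At $P_0$ she gets $a$ and pays at most 1. At $P_1$ her utility is at most 0. So $P_1\to P_0$.
- At $P_2$ she gets $b$ and pays at most $K^2$. At $P_3$ her utility is at most $2<K^3-K^2$. So $P_3\to P_2$.
- At $P_3$ she does not get $b$. If she gets $a$, she pays at most $2<K$, so $P_1\to P_3$. Otherwise her utility is at most 0, so $P_3\to P_0$.
- At $P_4$ she gets $a$. If she pays at most 1, then $P_1\to P_4$. Otherwise $P_4\to P_0$.

Her envy graph is therefore connected. Swapping both the bidders and the items preserves the table, so bidder 2's graph is connected too. By Lemma 3, $P_0$ and $P_1$ reach the same leaf. But they give $a$ to different bidders, a contradiction. ∎

Failure on $P_0$ gives $\rho(P_0)\le1/2$. Failure on any other $P_j$ gives $\rho(P_j)\le2/K$. Hence every admissible deterministic mechanism satisfies
$$2\rho(P_0)+\rho(P_1)+\rho(P_2)+\rho(P_3)+\rho(P_4)\le5+\frac2K.$$
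For an admissible randomized mechanism of ratio $\alpha$, taking expectations gives $6/\alpha\le5+2/K$. Letting $K\to\infty$ yields $\alpha\ge6/5$. ∎

### 4.2 Single-minded multi-unit bidders

Let $K\ge2$ be an integer. Take $Q=([1,1],[1,1])$ and, for $r=1,\dots,K$,
$$L_r=\bigl([K^{2r-1},1],\,[K^{2r},m]\bigr),\qquad
W_r=\bigl([K^{2r},m],\,[K^{2r-1},1]\bigr).$$
The mechanism *succeeds* on $Q$ if both bidders get at least one unit. It succeeds on $L_r$ or $W_r$ if the bidder who demands all $m$ units gets them. Failure gives $\rho\le1/2$ on $Q$ and $\rho\le1/K$ on the other profiles.

**Claim.** For $r<r'$, the mechanism cannot succeed on all of $Q,L_r,W_r,L_{r'},W_{r'}$.

*Proof.* Suppose it does, and consider bidder 1.

- She gets nothing at $L_r$ and $L_{r'}$. At $Q$ she gets a unit and pays at most 1. So $L_r\to Q$ and $L_{r'}\to Q$.
- At $W_r$ she gets all units and pays at most $K^{2r}<K^{2r'-1}$. So $L_{r'}\to W_r$.
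- At $W_{r'}$ she gets all units. If she pays at most $K^{2r}$, then $L_{r'}\to W_{r'}$. Otherwise $W_{r'}\to W_r$.

Her envy graph is connected, and by symmetry so is bidder 2's. The five allocations are not all equal, contradicting Lemma 3. ∎

Thus either the mechanism fails on $Q$, or $\rho(L_r)+\rho(W_r)\le1+1/K$ for all but at most one $r$. In both cases
$$\rho(Q)+\frac1{2K}\sum_{r=1}^K\bigl(\rho(L_r)+\rho(W_r)\bigr)\le\frac32+\frac1K.$$
For an admissible randomized mechanism of ratio $\alpha$, taking expectations gives $2/\alpha\le3/2+1/K$. Letting $K\to\infty$ yields $\alpha\ge4/3$. This completes part 2 of the theorem. ∎

## References

1. X. Bei, N. Chen, N. Gravin and P. Lu. Worst-case mechanism design via Bayesian analysis. *SIAM Journal on Computing*, 2017.
2. E. H. Clarke. Multipart pricing of public goods. *Public Choice*, 1971.
3. E. B. Dynkin. The optimum choice of the instant for stopping a Markov process. *Soviet Mathematics Doklady*, 1963.
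4. T. Kesselheim, K. Radke, A. Tönnis and B. Vöcking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. *ESA*, 2013.
5. T. Kesselheim, K. Radke, A. Tönnis and B. Vöcking. Primal beats dual on online packing LPs in the random-order model. *STOC*, 2014.
6. S. Li. Obviously strategy-proof mechanisms. *American Economic Review*, 2017.
7. R. Reiffenhäuser. An optimal truthful mechanism for the online weighted bipartite matching problem. *SODA*, 2019. arXiv:2103.03193.
8. S. Ron. Impossibilities for obviously strategy-proof mechanisms. *SODA*, 2024. arXiv:2311.02589.
9. S. Ron and D. Schoepflin. On the power of randomization for obviously strategy-proof mechanisms. *AAAI*, 2025. Section references are to arXiv:2502.11148.
10. A. Rubinstein and S. Singla. Improved combinatorial auctions with and without samples. arXiv:2610.17517, 2026.
11. W. Vickrey. Counterspeculation, auctions, and competitive sealed tenders. *Journal of Finance*, 1961.
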